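\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\fg{\mathfrak g}
\def\Ker{\operatorname{Ker}}
\def\Img{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\newcommand\phalf{\frac{p_1}{2}}
\newcommand\dg{d_{\fg}}
\newcommand\Hodge{\Pi_{\Ker\Delta_0}}
\newcommand\CSmin{CS^{\min}_\lambda}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{Trivialization Classes and Canonical Forms in All Degrees}
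\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a principal bundle with any compact connected structure group, we compute the adiabatic limit of the harmonic forms in every degree. It follows that a trivialization of a characteristic class of degree $2k$ determines a canonical $(2k-1)$-form on the base, extending Redden's theorem for $k=2$ and simple groups. In degree 7 we show that the classical Chern--Simons form has to be replaced by a different transgression form. We also prove that every string class on $S^3$ has vanishing canonical 3-form for some metric of positive sectional curvature. This gives a negative answer to Redden's question on $tmf$ and positive Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

A characteristic class that vanishes can usually be trivialized in several ways, and the choice is a structure of geometric interest. Spin structures arise in this way from $w_2$, and string structures from $\phalf$. In \cite{Red1}, Redden showed that Hodge theory converts a trivialization of a degree four class into a 3-form on the base. He expected this to be one case of a general relation between harmonic forms on a principal bundle and differential characters. He also asked whether positive Ricci curvature, together with the vanishing of his 3-form, forces the $tmf$-invariant of a string manifold to vanish. In this paper we establish the general relation and answer the question in the negative.

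Our conventions are as follows. The group $G$ is any compact connected Lie group, with a bi-invariant metric $g_G$. The base $(M,g)$ is a closed, connected, oriented Riemannian manifold, and $\pi:P\to M$ is a principal $G$-bundle with connection $\Theta$ and curvature $\Omega$. A class $\lambda\in H^{2k}(BG;\Z)$, $k\geq1$, and its invariant polynomial are denoted by the same letter. We write
\[ \lambda(\Theta)\in\Omega^{2k}(M),\qquad CS_\lambda(\Theta)\in\Omega^{2k-1}(P),\qquad \check\lambda(\Theta)\in\check H^{2k}(M) \]
for the Chern--Weil form, the Chern--Simons form \cite{CS2}, and the differential character \cite{CS1}. The total space carries the metrics $g_\delta=\delta^{-2}\pi^*g\oplus g_G$. The limit as $\delta\to0$ of their spaces of harmonic $n$-forms is $\cH^n(P)$, and $\Hodge\cS\in\cH^n(P)$ is the representative of a class $\cS$.

The main theorem of \cite{Red1} (Theorem 3.7, with Proposition 3.12) assumes that $G$ is simple and simply-connected and that $k=2$. For the class $\cS$ of a trivialization of $\lambda$, it states that
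\begin{equation}\label{eq:redden}
\Hodge\cS=CS_\lambda(\Theta)-\pi^*H,\qquad d^*H=0,\qquad \check H=\check\lambda(\Theta).
\end{equation}
It rests on the calculations of $\cH^n(P)$ for $n\leq 3$ in \cite{Red2}. The existence of the limit in all degrees is due to Mazzeo--Melrose and Forman \cite{MM,For}; see also \cite{Dai}. Forms on the base have been attached to geometric trivializations by Waldorf \cite{Wal} for $\phalf$, and by Redden \cite{Red3} and Becker \cite{Bec} in every degree. Those constructions use gerbes and differential cohomology. We know of no earlier determination of the limiting harmonic representatives on a general principal bundle above degree three.

In Section \ref{sec:transgression}, we prepare the algebra. The central object is the operator
\[ \Phi=\sum_{m\geq0}(\kappa\,\iota_\Omega)^m:\ \Omega(M)\otimes\cH(G)\longrightarrow\Omega(P), \]
where $\kappa$ is the Hodge homotopy of the Lie algebra complex. It is a quasi-isomorphism from the Chevalley--Koszul model of $P$. It is a Hodge-theoretic version of the twist of Alekseev and Meinrenken \cite{AM}, and we claim no novelty for this algebraic fact.

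In Section \ref{sec:harmonic}, we prove the main results. Theorem \ref{thm:all} states, with no assumption on $P$ or $n$, that
\[ \cH^n(P)=\Phi\Psi(E^n_{\min}). \]
Here $\Psi$ is a finite sum built from the Green operator of $M$ and the Chern--Weil forms, and $E_{\min}$ is an explicit subspace of the finite-dimensional space $\cH(M)\otimes\cH(G)$. For the class $\cS$ of a trivialization of any $\lambda$, Theorem \ref{thm:canonical} gives
\[ \Hodge\cS=\CSmin-\pi^*H_{\cS,g,\Theta},\qquad d^*H_{\cS,g,\Theta}=0,\qquad dH_{\cS,g,\Theta}=\lambda(\Theta). \]
The form $\CSmin$ is independent of $\cS$ and differs from $CS_\lambda(\Theta)$ by an exact form. For $\lambda$ in a distinguished space of generators of $H^*(BG;\R)$, it is a universal polynomial in $\Theta$ and $\Omega$. The equation $\check H_{\cS,g,\Theta}=\check\lambda(\Theta)$ holds up to a harmonic form whose pullback to $P$ is exact. It holds exactly if the real characteristic classes of $P$ vanish in positive degrees below $2k$, a condition that is automatic in \cite{Red1}. For semisimple $G$ and $k\leq3$ we have $\CSmin=CS_\lambda(\Theta)$, so \eqref{eq:redden} is a special case. Both changes to \eqref{eq:redden} are necessary, as Remark \ref{rem:K} shows for $k=3$ and Proposition \ref{prop:seven} shows for $k=4$.

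In Section \ref{sec:S3}, we return to string structures. We calculate the canonical 3-form for a two-parameter family $g_{a,b}$ of positively curved metrics on $S^3$, in which $g_{0,0}$ is round, and find
\[ \int_{S^3}H_{\cS,g_{a,b}}=\int_{S^3}H_{\cS,g_{0,0}}+\frac{ab(a^2+b^2)}{2(1+a^2)(1+b^2)}. \]
For $b=1$ the last term is $a/4$. Hence every element of $tmf^{-3}(pt)\cong\Z/24$ is represented by a 3-sphere with positive sectional curvature and $H_{\cS,g}=0$. Products give counterexamples to Redden's question in dimensions 6 and 9 as well.

\section{Transgression of characteristic classes}\label{sec:transgression}

\subsection{Background: Hodge theory on the Lie algebra}
We identify $\fg$ with $\fg^*$ by the metric, and fix an orthonormal basis $e_a$ with dual basis $\theta^a$. On $\Lambda=\Lambda\fg^*$, let $\iota_a$ and $L_a$ be contraction with $e_a$ and the coadjoint action of $e_a$. Koszul's formulas are
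\[ \dg=\tfrac12\sum\theta^a\wedge L_a,\qquad \dg^*=-\tfrac12\sum L_a\iota_a,\qquad \Delta:=\dg\dg^*+\dg^*\dg=-\tfrac12\sum L_a^2. \]
The last expression defines $\Delta$ on every finite-dimensional orthogonal representation of $G$. On such a representation, let $\Pi$ be the projection onto the invariants. Let $\Gamma$ be zero on the invariants and $\Delta^{-1}$ on their complement. All three operators commute with equivariant maps. On $\Lambda$, the operator $\kappa=\dg^*\Gamma$ satisfies
\[ \dg\kappa+\kappa\dg=1-\Pi,\qquad \kappa^2=\kappa\Pi=\Pi\kappa=0,\qquad \Ker\kappa=(\Img\dg)^\perp. \]

Put $I=\Lambda^G=\cH(G)$. The space $\cP$ of primitive elements is the orthogonal complement of $I^+\wedge I^+$ in the positive degree part $I^+$. Let $\tau:S^k\fg^*\to\Lambda^{2k-1}$ be the equivariant map sending $\xi_1\cdots\xi_k$ to the symmetrization of $\xi_1\wedge\dg\xi_2\wedge\cdots\wedge\dg\xi_k$. We use two classical theorems; see \cite[Chapters V, VI]{GHV} or \cite[Section 2]{AM}.
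\begin{itemize}
\item (Hopf--Koszul--Samelson) The space $\cP$ lies in odd degrees, and $I=\Lambda\cP$. For $x\in\cP$, the adjoint $\iota_x$ of $x\wedge\,$ is a derivation of $I$.
\item (Transgression theorem) The map $\tau$ sends $(S^k\fg^*)^G$ onto $\cP^{2k-1}$. Its kernel there consists of the decomposable invariant polynomials.
\end{itemize}

\begin{defn}
For $x\in\cP^{2k-1}$, define an invariant polynomial of degree $k$ on $\fg$ by
\[ \lambda_x(v)=\iota_v(\kappa\iota_v)^{k-1}x. \]
Polynomials of this form are called \emph{distinguished}. We fix a homogeneous orthonormal basis $x_j$ of $\cP$ and write $\lambda_j=\lambda_{x_j}$.
\end{defn}

\begin{lemma}\label{lem:koszul}\
\begin{enumerate}
\item For $\xi_i\in\fg^*$, the element $\Pi(\xi_1\wedge\dg\xi_2\wedge\cdots\wedge\dg\xi_k)$ is primitive and is symmetric in the $\xi_i$.
\item For $v\in\fg$ and $y\in I$, we have $\sum_m\Pi\iota_v(\kappa\iota_v)^my=\sum_j\lambda_j(v)\,\iota_{x_j}y$.
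\end{enumerate}
\end{lemma}
\begin{proof}
The expression in (1) is clearly symmetric in $\xi_2,\dots,\xi_k$. It is symmetric in $\xi_1,\xi_2$ because $\Pi$ kills $\dg(\xi_1\wedge\xi_2\wedge\dg\xi_3\wedge\cdots\wedge\dg\xi_k)$. It therefore equals $\Pi\tau(\xi_1\cdots\xi_k)=\tau\Pi(\xi_1\cdots\xi_k)$, which is primitive.

For (2), define
\begin{equation}\label{eq:F}
F_0=1,\qquad F_{m+1}=\Gamma\dg(v\wedge F_m)=\Gamma(\dg v\wedge F_m).
\end{equation}
The subalgebra generated by $\dg\fg^*$ is a subrepresentation, so $\Gamma$ preserves it and it contains every $F_m$. By (1), $\Pi(v\wedge F_m)$ is primitive. Right multiplication by $y'\in I$ commutes with $v\wedge\,$, $\dg$, $\Gamma$ and $\Pi$. Taking adjoints thus gives
\[ \langle\iota_v(\kappa\iota_v)^my,y'\rangle=\langle y,v\wedge F_m\wedge y'\rangle=\langle y,\Pi(v\wedge F_m)\wedge y'\rangle. \]
The case $y=x_j$, $y'=1$ shows that $\sum_m\Pi(v\wedge F_m)=\sum_j\lambda_j(v)x_j$, and (2) follows.
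\end{proof}

\subsection{Minimal cochains}
Let $(V,d)$ be a cochain complex with an inner product. Suppose each $V^n$ is a finite orthogonal sum of subspaces indexed by an integer, called the weight. The \emph{leading term} of a nonzero cochain is its nonzero component of lowest weight.

\begin{defn}
An element of $V^n$ is \emph{minimal} if it is orthogonal to the leading term of every nonzero coboundary in $V^n$.
\end{defn}

Minimal cochains form a linear subspace, and they need not be closed. A minimal coboundary is zero, since otherwise it would be orthogonal to its own leading term. Part (1) of the next lemma is the usual homological perturbation lemma.

\begin{lemma}\label{lem:perturb}
Suppose $d=d_0+t$, where $d_0^2=0$, $d_0$ raises weight by exactly $e$, and $t$ is a sum of terms raising weight by more than $e$. Let $p$ be an orthogonal projection preserving degree and weight, with image $U$. Let $h$ lower degree by $1$ and weight by $e$. Assume
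\[ d_0h+hd_0=1-p,\qquad h^2=hp=ph=d_0p=pd_0=0,\qquad \Ker h=(\Img d_0)^\perp. \]
Put $J=\sum_m(-ht)^m:U\to V$ and $D=ptJ$.
\begin{enumerate}
\item We have $D^2=0$ and $pJ=1$, and $J:(U,D)\to(V,d)$ is a quasi-isomorphism with image $\{\omega\mid h\omega=hd\omega=0\}$.
\item Every minimal cocycle of $V$ is $Ju$ for a minimal cocycle $u$ of $(U,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum is finite because $ht$ raises weight. Clearly $hJ=0$ and $pJ=1$. If $h\omega=0$, then $hd\omega=(1+ht)\omega-p\omega$, and this vanishes exactly when $\omega=Jp\omega$. So the image of $J$ is as stated, and it is a subcomplex. Hence $dJ=JpdJ=JD$ and $D^2=0$. Filter both complexes by weight minus $e$ times degree. The filtrations are finite in each degree, and the associated graded map of $J$ is the quasi-isomorphism $(U,0)\to(V,d_0)$. This proves (1).

Let $\omega$ be a minimal cocycle. For $\alpha$ of pure weight, $d_0\alpha$ is either zero or the leading term of $d\alpha$. Hence $\omega\perp\Img d_0$, so $h\omega=0$, and $\omega=Ju$ with $Du=0$. The leading term $b\in U$ of a coboundary $Dw$ is also the leading term of $JDw=dJw$. Therefore $\langle u,b\rangle=\langle\omega,b\rangle=0$.
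\end{proof}

\subsection{Invariant forms on $P$}
The complex $A=\Omega(P)^G$ computes $H^*(P;\R)$. We give it the $L^2$ product of $g_1$ and take the horizontal degree as weight. Substituting $\Theta$ for $\theta$ identifies $A$ with $(\Omega_{hor}(P)\otimes\Lambda)^G$, and operators on $\Lambda$ act on this space with the usual sign rule. Then
\[ d=-\dg+d_\nabla+\iota_\Omega,\qquad \iota_\Omega=\sum\Omega^a\iota_a, \]
where $d_\nabla$ is the horizontal derivative on the first factor. Indeed, $d\Theta^a=\dg\theta^a+\Omega^a$, and by invariance the vertical derivative of the first factor contributes $-2\dg$.

The universal model for $A$ is the invariant Weil algebra $W=(S\fg^*\otimes\Lambda)^G$. Its elements are equivariant polynomials in $v\in\fg$ with values in $\Lambda$, where $v$ has degree and weight 2. Its differential is $-\dg+\iota_v$, it is acyclic in positive degrees, and $(\theta,v)\mapsto(\Theta,\Omega)$ defines a cochain map $W\to A$ \cite[Chapter VI]{GHV}. The form $CS_\lambda(\Theta)$ is the image of
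\begin{equation}\label{eq:CS}
CS_\lambda=k\int_0^1\lambda\Big(\theta,\big(tv+t(1-t)\dg\theta\big)^{k-1}\Big)\,dt\in W,\qquad dCS_\lambda=\lambda.
\end{equation}
Its value $x_\lambda\in\cP$ at $v=0$ is a positive multiple of $\tau(\lambda)$.

Let $C=\Pi A=\Omega(M)\otimes I$. The Chevalley--Koszul differential on $C$ is the derivation
\[ D=d+\vartheta,\qquad \vartheta=\sum_j\lambda_j(\Theta)\,\iota_{x_j}. \]

\begin{prop}[cf.\ \cite{AM}]\label{prop:Phi}\
\begin{enumerate}
\item The map $\Phi=\sum_m(\kappa\iota_\Omega)^m:(C,D)\to(A,d)$ is a quasi-isomorphism. Every minimal cocycle of $A$ is the image of a minimal cocycle of $C$.
\item The map $\Phi=\sum_m(\kappa\iota_v)^m$ is a quasi-isomorphism from $\big((S\fg^*)^G\otimes I,\sum\lambda_j\iota_{x_j}\big)$ to $W$.
\item For homogeneous $x\in\cP$, the element $CS_{\lambda_x}-\Phi x$ is exact in $W$. For every $\lambda$, the difference $\lambda-\lambda_{x_\lambda}$ is decomposable. In particular, the $\lambda_j$ generate $(S\fg^*)^G$.
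\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:perturb} with $e=0$, $d_0=-\dg$, $h=-\kappa$, $p=\Pi$ and $t=d_\nabla+\iota_\Omega$. The operator $\kappa d_\nabla=-d_\nabla\kappa$ vanishes on $\Ker\kappa$, so $J=\Phi$. The induced differential is $d_\nabla\Pi\Phi+\Pi\iota_\Omega\Phi$, which equals $D$ by Lemma \ref{lem:koszul}. This proves (1). The same argument without $d_\nabla$ proves (2).

By (2), $d\Phi x=\lambda_x$. So $CS_{\lambda_x}-\Phi x$ is closed in $W$, hence exact. Evaluation at $v=0$ is a cochain map $W\to(I,0)$, and it gives $x_{\lambda_x}=x$. The rest of (3) now follows from the transgression theorem.
\end{proof}

\subsection{Trivializations}
We use a cochain form of the construction in \cite[Section 2]{Red1}. By \cite{NR}, there is a connection-preserving bundle map $f$ from $(P,\Theta)$ to a smooth bundle $P_0\to B$ with connection $\Theta_0$, where $P_0$ is as highly connected as we wish. Choose a smooth integral cocycle $c$ on $B$ representing $\lambda$, and an integral cochain $b$ on $P_0$ with $db=\pi^*c$.

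\begin{defn}
A \emph{trivialization} of $\lambda$ on $P$ is an integral cochain $s$ on $M$ with $ds=f^*c$. Its \emph{class} is $\cS=[f^*b-\pi^*s]\in H^{2k-1}(P;\Z)$.
\end{defn}

Trivializations exist exactly when $\lambda(P)=0\in H^{2k}(M;\Z)$. Their classes restrict on the fibers to the suspension of $\lambda$, and they form one coset of $\pi^*H^{2k-1}(M;\Z)$. For $G$ simply-connected and $k=2$, they are therefore exactly the $\lambda$-trivialization classes of \cite{Red1}. The next lemma is a standard type of statement in differential cohomology; compare \cite{Red3,Bec}. Here $\check H$ is the character given by integrating $H$ over cycles modulo $\Z$.

\begin{lemma}\label{lem:triv}
If $\cS$ is the class of a trivialization, there is $H'\in\Omega^{2k-1}(M)$ such that $\check H'=\check\lambda(\Theta)$ and $CS_\lambda(\Theta)-\pi^*H'$ represents $\cS$ in real cohomology.
\end{lemma}
\begin{proof}
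Choose a real cochain $u$ on $B$ with $du=\lambda(\Theta_0)-c$. Modulo $\Z$ it defines a character with curvature $\lambda(\Theta_0)$ and class $\lambda$. Since $H^{2k-1}(B;\R)=0$, this character is $\check\lambda(\Theta_0)$. The cochain $CS_\lambda(\Theta_0)-\pi^*u-b$ is closed on $P_0$, hence exact. Now $d(f^*u+s)=\lambda(\Theta)$, so by de Rham's theorem some form $H'$ differs from $f^*u+s$ by a real coboundary. Since $s$ is integral, $\check H'=\check\lambda(\Theta)$. Modulo coboundaries, $CS_\lambda(\Theta)-\pi^*H'=f^*b-\pi^*s$.
\end{proof}

\section{Harmonic representative of a trivialization class}\label{sec:harmonic}

\subsection{Hodge isomorphism on $P$}
We quote one analytic result; see also \cite[Section 2.4]{Red2}.

\begin{thm}[{\cite[Cor.~18]{MM}, \cite[Cor.~5.22]{For}}]\label{thm:extend}
The spaces $\Ker\Delta_{g_\delta}\subset\Omega^n(P)$ extend smoothly to $\delta=0$. That is, for $\delta>0$ they have bases which extend smoothly to $\delta\in[0,1]$ and remain linearly independent at $\delta=0$.
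\end{thm}

By definition, $\cH^n(P)$ is the span of such a basis at $\delta=0$.

\begin{prop}\label{prop:minimal}
The space $\cH^n(P)$ is the space of minimal cocycles in $A^n$, and it maps isomorphically onto $H^n(P;\R)$. The $g_\delta$-harmonic representative of a class $\cS$ is $\Hodge\cS+O(\delta^2)$.
\end{prop}
\begin{proof}
Let $\omega(\delta)$ be a family of harmonic forms, smooth up to $\delta=0$. It lies in $A$, because the connected group $G$ acts by isometries. Let $\beta=\beta_i+\beta_{i+1}+\cdots\in A^n$ be exact, with leading term $\beta_i$. Up to an overall factor, the $L^2$ product of $g_\delta$ multiplies the weight $l$ part of the product of $g_1$ by $\delta^{2l}$. Harmonic forms are orthogonal to exact forms, so
\begin{equation}\label{eq:orth}
\langle\omega(\delta),\beta_i\rangle=-\sum_{l>i}\delta^{2(l-i)}\langle\omega(\delta),\beta_l\rangle=O(\delta^2).
\end{equation}
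Thus $\omega(0)$ is a minimal cocycle. Minimal cocycles inject into cohomology, and $\dim\cH^n(P)=\dim H^n(P;\R)$. This proves the first statement.

The basis in Theorem \ref{thm:extend} therefore gives a basis of cohomology for every $\delta\in[0,1]$. So the harmonic representative $\omega(\delta)$ of a fixed class is smooth up to $\delta=0$. Its derivative at $0$ is exact, and it is minimal by \eqref{eq:orth}. Hence it vanishes.
\end{proof}

Let $h_M$ be $d^*$ composed with the Green operator of $(M,g)$. It acts on the first factor of $C$, as does the harmonic projection $\Pi_{\Ker\Delta_g}$. On the finite-dimensional space $E=\cH(M)\otimes I$, weighted by the degree on $M$, define
\[ \Psi=\sum_{m\geq0}(-h_M\vartheta)^m:E\to C,\qquad D_E=\Pi_{\Ker\Delta_g}\vartheta\Psi:E\to E. \]
Let $E_{\min}\subset\Ker D_E$ consist of the elements orthogonal to the leading terms of all nonzero elements of $\Img D_E$.

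\begin{thm}\label{thm:all}
For every compact connected $G$, every $(P\to M,g,\Theta)$ and every $n$, the map
\[ \Phi\Psi=\sum_{l,m\geq0}(\kappa\iota_\Omega)^l(-h_M\vartheta)^m:\ E^n_{\min}\longrightarrow\Omega^n(P) \]
is an isomorphism onto $\cH^n(P)$.
\end{thm}
\begin{proof}
On $C$, the differential of $M$ raises weight by 1, and $\vartheta$ raises it by at least 2. So Lemma \ref{lem:perturb} applies with $e=1$, $h=h_M$ and $t=\vartheta$. It shows that $\Psi:(E,D_E)\to(C,D)$ is a quasi-isomorphism and that every minimal cocycle of $C$ lies in $\Psi(E_{\min})$. Propositions \ref{prop:minimal} and \ref{prop:Phi} then give $\cH^n(P)\subset\Phi\Psi(E^n_{\min})$. On the other hand, minimal cocycles inject into cohomology, so
\[ \dim E^n_{\min}\leq\dim H^n(E,D_E)=\dim H^n(P;\R)=\dim\cH^n(P).\qedhere \]
\end{proof}

\subsection{Canonical forms and their properties}
Fix $k$, and let $\cK\subset\cH^{2k-1}(M)$ be the space of harmonic forms whose pullback to $P$ is exact.

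\begin{lemma}\label{lem:twominimal}
For $x\in\cP^{2k-1}$, the form $\Phi x\in A$ is minimal. For $H\in\Omega^{2k-1}(M)$, the form $\pi^*H$ is minimal if and only if $d^*H=0$ and $H\perp\cK$.
\end{lemma}
\begin{proof}
Let $\beta=d\alpha$ have leading term $\beta_i$. From $d\beta=0$ we get $\dg\beta_i=0$, so $\beta_i$ is orthogonal to $\Phi x-x\in\Img\dg^*$. It is orthogonal to $x$ as well: either $i>0$, or $\beta_0=-\dg\alpha_0$.

The form $\pi^*H$ has the top weight $2k-1$. The leading terms of this weight are the nonzero exact forms $\pi^*\phi$, and $\pi^*\phi$ is exact precisely when $\phi\in d\Omega^{2k-2}(M)\oplus\cK$.
\end{proof}

\begin{thm}\label{thm:canonical}
Let $G$ be compact and connected, let $\lambda\in H^{2k}(BG;\Z)$, and let $\cS$ be the class of a trivialization of $\lambda$ on $P$. There is a unique minimal form $\CSmin\in CS_\lambda(\Theta)+dA$, and
\[ \Hodge\cS=\CSmin-\pi^*H \]
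for a unique $H=H_{\cS,g,\Theta}\in\Omega^{2k-1}(M)$. These forms have the following properties.
\begin{enumerate}
\item We have $d^*H=0$, $H\perp\cK$ and $dH=\lambda(\Theta)$. Moreover, $\check H+\check\zeta=\check\lambda(\Theta)$ for some $\zeta\in\cK$.
\item For $\phi\in H^{2k-1}(M;\Z)$, the difference $H_{\cS,g,\Theta}-H_{\cS+\pi^*\phi,g,\Theta}$ is the component orthogonal to $\cK$ of the harmonic representative of $\phi$.
\item If $\lambda$ is distinguished, then
\[ \CSmin=\Phi x_\lambda=\sum_{m=0}^{k-1}(\kappa\iota_\Omega)^mx_\lambda. \]
This is a universal polynomial in $\Theta$ and $\Omega$, independent of $g$.
\item Suppose the real characteristic classes of $P$ vanish in all positive degrees below $2k$. Then $\cK=0$, so that
\[ \check H_{\cS,g,\Theta}=\check\lambda(\Theta). \]
Write $\lambda=\lambda_{x_\lambda}+\sum_j\mu_j\lambda_j$ with $\mu_j$ invariant of positive degree, and choose forms $\ell_j$ with $d\ell_j=\mu_j(\Theta)$. Then $\CSmin=\Phi x_\lambda+\pi^*\eta$, where $\eta$ is the coclosed part of $\sum_j\ell_j\wedge\lambda_j(\Theta)$.
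\end{enumerate}
\end{thm}
\begin{proof}
Take $H'$ from Lemma \ref{lem:triv}. By the Hodge decomposition, $H'=H+\zeta+d\beta$ with $\zeta\in\cK$, $d^*H=0$ and $H\perp\cK$. Then $CS_\lambda(\Theta)-\pi^*H$ still represents $\cS$, so $\Hodge\cS+\pi^*H$ lies in $CS_\lambda(\Theta)+dA$. It is minimal by Proposition \ref{prop:minimal} and Lemma \ref{lem:twominimal}. A coset of $dA$ contains at most one minimal form, and $\pi^*$ is injective on forms. This proves the first assertion and (1). For the class $\cS+\pi^*\phi$, we may subtract the harmonic representative of $\phi$ from $H'$, which gives (2). Part (3) follows from Proposition \ref{prop:Phi}(3) and Lemma \ref{lem:twominimal}.

For (4), let $\zeta\in\cK$. Since $\Phi\zeta=\pi^*\zeta$ is exact, $\zeta=Dw$ for some $w\in C^{2k-2}$. Only generators $x_j$ of degree at most $2k-3$ occur in $w$. For these, the hypothesis gives $\lambda_j(\Theta)=d\eta_j$. The substitution $x_j\mapsto\eta_j$ is a homomorphism of differential algebras from the subalgebra generated by $\Omega(M)$ and these $x_j$ to $\Omega(M)$. It fixes $\Omega(M)$, so $\zeta$ is exact on $M$. Being harmonic, $\zeta$ is zero.

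The expression for $\lambda$ exists by Proposition \ref{prop:Phi}(3). In $W$, the element $\Phi(x_\lambda+\sum\mu_jx_j)$ has differential $\lambda$, so it differs from $CS_\lambda$ by a coboundary. In $C$ we have
\[ D(\ell_jx_j)=\mu_j(\Theta)x_j-\ell_j\wedge\lambda_j(\Theta). \]
Hence $\Phi x_\lambda+\pi^*\eta\in CS_\lambda(\Theta)+dA$. This form is minimal by Lemma \ref{lem:twominimal}.
\end{proof}

For example, let $P$ be a $Spin(n)$-bundle, $n\geq7$, that admits a string structure. By (4), a trivialization of $p_2$ determines a canonical coclosed 7-form whose character is $\check p_2(\Theta)$.

\subsection{Comparison with the Chern--Simons form}
In low degrees the form $\Phi x_\lambda$ is the classical one. In particular, Theorem \ref{thm:canonical} contains \eqref{eq:redden}.

\begin{prop}\label{prop:low}
If $G$ is semisimple and $k\leq3$, then every $\lambda$ is distinguished and $\Phi x_\lambda=CS_\lambda$.
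\end{prop}
\begin{proof}
There are no invariant linear functions, so there are no nonzero decomposables in these degrees and $\lambda=\lambda_{x_\lambda}$. We have $\kappa\,dCS_\lambda=\kappa\lambda=0$. By Lemma \ref{lem:perturb}(1), it suffices to show that $\dg^*$ and $\Pi$ kill $CS_\lambda-x_\lambda$. Both operators vanish on $\Lambda^1$. By \eqref{eq:CS}, the only remaining term occurs for $k=3$ and is a multiple of
\[ \sum_{a,b}\lambda(v,e_a,e_b)\,\theta^a\wedge\dg\theta^b. \]
Applying $\Pi$ gives an invariant linear function of $v$, which is zero. An invariant cubic is a sum of cubics on the simple factors, so we may assume $\fg$ is simple. Koszul's formula gives $\dg^*(\xi\wedge y)=-L_\xi y-\xi\wedge\dg^*y$ for $\xi\in\fg^*$, and hence
\[ \dg^*(\xi\wedge\dg\xi')=-\dg[\xi,\xi']-\xi\wedge\Delta\xi'. \]
As $\Delta$ is scalar on $\fg^*$, this is skew in $\xi,\xi'$. So $\dg^*$ kills the term above.
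\end{proof}

\begin{rem}\label{rem:K}
The form $\zeta$ in Theorem \ref{thm:canonical} cannot be omitted. Let $G=SU(3)$, $\lambda=c_3$ and $M=S^4\times S^1$. Let $P$ be induced from an $SU(2)$-bundle with connection on $S^4$ with $c_2\neq0$. Add $t\xi\,d\varphi$ to the connection, where $\xi=\diag(i,i,-2i)$ and $\varphi$ is the angle on $S^1$. The curvature does not change, and $c_3(P)=0$ for dimensional reasons. The form $c_2(\Theta)\wedge d\varphi$ generates $H^5(M;\R)$ and is exact on $P$. Thus $\cK=\cH^5(M)$, $H=0$ and $\Hodge\cS=CS_{c_3}(\Theta)$. However, the $t$-derivative of $\check c_3(\Theta)[M]$ is a nonzero multiple of $\int_{S^4}\Tr(\xi\,\Omega\wedge\Omega)\neq0$. So $\check H\neq\check c_3(\Theta)$ for most $t$.
\end{rem}

In degree 7 the classical form fails, even if one is allowed to change the polynomial.

\begin{prop}\label{prop:seven}
Let $G=SU(n)$ with $n\geq4$, or $G=Spin(n)$ with $n\geq5$, $n\neq8$. There is a connection on the trivial $G$-bundle over a sphere with the following property. For every metric $g$, the space $\cH^7(P)$ is nonzero, and none of its nonzero elements has the form $CS_\lambda(\Theta)-\pi^*H$ for an invariant quartic $\lambda$ and a 7-form $H$.
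\end{prop}
\begin{proof}
Let $M$ be the sphere of dimension $6\dim\fg$. Choose $\Theta$ so that, at one point and in local coordinates, $\Omega^a=\sum_{s=1}^3dy^{a,s}\wedge dz^{a,s}$. At that point the monomials of degree at most 3 in the $\Omega^a$ are linearly independent. We have $H^7(P;\R)\cong E^7=\cP^7\neq0$. By Theorem \ref{thm:all}, a nonzero element of $\cH^7(P)$ is $\Phi x-\pi^*h_M\lambda_x(\Theta)$ with $0\neq x\in\cP^7$. Suppose it equals $CS_\lambda(\Theta)-\pi^*H$. Comparing the terms of positive vertical degree at our point gives $\Phi x=CS_\lambda$ in $W$. In particular, $\lambda=\lambda_x$ and $\Pi\,CS_\lambda=x$.

Let $Q=\sum e_a\otimes e_a$. The term of $CS_\lambda$ quadratic in $v$ is a positive multiple of $\tau(\lambda(v,v,\cdot,\cdot))$. Its image under $\Pi$ is a nonzero multiple of $\sum_a\lambda(v,v,e_a,e_a)\,\tau(Q)$, and $\tau(Q)\neq0$. So $\lambda_x$ is a harmonic polynomial on $\fg$. Its mean for the standard Gaussian measure is therefore zero.

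Define an equivariant self-adjoint operator $\mu$ on $S^2\fg\subset\fg\otimes\fg$ by
\[ \langle\mu(\xi_1\xi_2),\xi_3\xi_4\rangle=\langle x,\xi_1\wedge\dg\xi_2\wedge\dg\xi_3\wedge\dg\xi_4\rangle. \]
The right side is totally symmetric by Lemma \ref{lem:koszul}(1), and $\mu\neq0$ because $x\in\Img\tau$. We claim that
\begin{equation}\label{eq:traces}
\Tr\mu=\Tr(\mu\Delta)=\Tr(\mu\Gamma)=0.
\end{equation}
The element $\sum\dg\theta^a\wedge\dg\theta^a$ is invariant and exact, hence zero. Thus $\mu Q=0$, and total symmetry gives $\Tr\mu=\langle\mu Q,Q\rangle=0$. Let $c$ be the eigenvalue of $\Delta$ on $\fg$. On $S^2\fg$ we have $\Delta=2c-\sum L_a\otimes L_a$. The trace of $\mu(L_a\otimes L_a)$ contracts a totally symmetric tensor with the skew matrix $L_a$, so it vanishes. This gives the second equation. For the third, \eqref{eq:F} and $\Gamma\iota_vx=c^{-1}\iota_vx$ give
\[ \lambda_x(v)=\langle\iota_vx,F_3\rangle=c^{-2}\big\langle x,\,v\wedge\dg v\wedge\Gamma(\dg v\wedge\dg v)\big\rangle=c^{-2}\langle\mu v^2,\Gamma v^2\rangle. \]
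The Gaussian mean of this is $c^{-2}\big(\langle\mu Q,\Gamma Q\rangle+2\Tr(\mu\Gamma)\big)$. Hence $\Tr(\mu\Gamma)=0$.

For our groups, the complement of $Q$ in $S^2\fg$ is a sum of three irreducible representations (see, e.g., \cite{LM}). For $SU(n)$, the eigenvalues of $\Delta$ on them are proportional to $n$, $2n-2$, $2n+2$. For $Spin(n)$, the summands are $S^2_0\R^n$, $\Lambda^4\R^n$ and the Weyl tensors, with eigenvalues proportional to $2n$, $4n-16$, $4n-4$. In each case the three values are distinct and nonzero. The operator $\mu$ is scalar on each summand, and \eqref{eq:traces} is a nonsingular Vandermonde system for its three traces. So $\mu=0$, a contradiction.
\end{proof}

\section{Canonical 3-forms and positively curved metrics on $S^3$}\label{sec:S3}

Now let $P$ be the spin frame bundle of $M$, with the Levi-Civita connection, and let $\lambda=\phalf$. The class of a trivialization is then called a string class, and the canonical 3-form is written $H_{\cS,g}$. The string orientation $\sigma:MString\to tmf$ refines the Witten genus \cite{Hop}. The H\"ohn--Stolz conjecture \cite{Sto} predicts that the Witten genus of a string manifold with positive Ricci curvature is zero. Redden proposed the following version for $\sigma$.

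\begin{question}[{\cite[Question 4.3]{Red1}}]\label{question}
If $Ric(g)>0$ and $H_{\cS,g}=0$, must $\sigma[M,\cS]$ vanish?
\end{question}

He showed that the answer is yes for left- and right-invariant metrics on $S^3$. We use metrics invariant under a 2-torus instead.

\subsection{Cheeger deformations of $S^3$}
Write points of $S^3\subset\C^2$ as $(e^{i\varphi_1}\sin r,e^{i\varphi_2}\cos r)$, with orientation $dr\wedge d\varphi_1\wedge d\varphi_2$. Let $g_0$ be the round metric. For $a,b\in\R$, let $X=a\partial_{\varphi_1}+b\partial_{\varphi_2}$, and define a smooth metric $g_{a,b}$ through its inverse:
\[ g_{a,b}^{-1}=g_0^{-1}+X\otimes X. \]
This is Cheeger's deformation \cite{Che} along the Killing field $X$, and the next argument is his.

\begin{lemma}\label{lem:cheeger}
The metric $g_{a,b}$ has positive sectional curvature.
\end{lemma}
\begin{proof}
The flow of $X$ defines a Riemannian submersion $(S^3,g_0)\times\R\to(S^3,g_{a,b})$. Its horizontal vectors are those of the form $(Y,g_0(X,Y))$. A horizontal plane thus projects injectively to $TS^3$, so it has positive curvature in the product. Now apply O'Neill's formula.
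\end{proof}

\subsection{Calculation of canonical 3-forms}
Local formulas for the Chern--Simons term of a 3-manifold with a Killing field appear in \cite{GIJP,McL}. We need the real lift given by a string class, so we calculate directly.

\begin{prop}\label{prop:formula}
For every string class $\cS$ on $S^3$,
\[ \int_{S^3}H_{\cS,g_{a,b}}-\int_{S^3}H_{\cS,g_0}=\frac{ab(a^2+b^2)}{2(1+a^2)(1+b^2)}. \]
\end{prop}
\begin{proof}
Let $S$ be a closed form representing $\cS$. By \eqref{eq:redden}, $\int H_{\cS,g}$ is the integral of $CS_{\phalf}(\Theta)-S$ over any section of the spin frame bundle. Apply Stokes' theorem along the path of metrics $g_{ta,tb}$, $0\leq t\leq1$. The left side of the formula becomes
\begin{equation}\label{eq:cylinder}
-\frac1{16\pi^2}\int_{[0,1]\times S^3}\Tr(R\wedge R),
\end{equation}
where $R$ is the curvature of a metric connection on the pullback of $TS^3$ that restricts to the Levi-Civita connections at both ends. This integral is the same for all linear connections with these restrictions. We use the one that is Levi-Civita on each slice and trivial in the $t$-direction.

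For a metric $g_{a,b}$, put $s=\sin r$, $c=\cos r$ and $w=1+a^2s^2+b^2c^2$. On $0<r<\pi/2$ the metric is $dr^2+\sum N_{\alpha\beta}\,d\varphi_\alpha d\varphi_\beta$, where
\[ N^{-1}=\begin{pmatrix}s^{-2}+a^2&ab\\ab&c^{-2}+b^2\end{pmatrix},\qquad
N=\frac1w\begin{pmatrix}s^2(1+b^2c^2)&-ab\,s^2c^2\\-ab\,s^2c^2&c^2(1+a^2s^2)\end{pmatrix}, \]
and $\det N=s^2c^2/w$. A prime will denote $\partial_r$, and a dot will denote $\partial_t$ along the path. Put $L=\frac12N'$ and $Z=N^{-1}L$. In the frame $(\partial_r,\partial_{\varphi_1},\partial_{\varphi_2})$, the connection matrix is $\omega=B_0\,dr+B_1\,d\varphi_1+B_2\,d\varphi_2$, with
\[ B_0=\begin{pmatrix}0&0\\0&Z\end{pmatrix},\qquad B_\alpha=\begin{pmatrix}0&-L_{\alpha\,\cdot}\\Z_{\cdot\,\alpha}&0\end{pmatrix}. \]
Here $L_{\alpha\,\cdot}$ is a row of $L$ and $Z_{\cdot\,\alpha}$ is a column of $Z$. All entries depend only on $t$ and $r$. Therefore
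\[ \Tr(R\wedge R)=d\Tr\big(\omega\wedge d\omega+\tfrac23\omega^3\big)=d\gamma\wedge d\varphi_1\wedge d\varphi_2, \]
\[ \gamma=\Tr(B_2\,dB_1-B_1\,dB_2)+2\Tr(B_0[B_1,B_2])\,dr. \]

For a $2\times2$ matrix $Y$, write $\{Y\}=Y_{12}-Y_{21}$. The matrices $LZ$ and $LZ^2$ are symmetric. Hence $\Tr(B_0[B_1,B_2])=\{LZ^2\}=0$. Also $\Tr(B_\alpha\,dB_\beta)=-(L\,dZ)_{\alpha\beta}-(dL\,Z)_{\beta\alpha}$, so
\[ \gamma=\{L\,dZ\}-\{dL\,Z\}=2\{L\,dZ\}. \]
We integrate $d\gamma$ over the $(t,r)$-rectangle by evaluating $\gamma$ on its four sides.

Let $T=-\frac12(N^{-1})'=\diag(T_1,T_2)$, so that $T_1=c/s^3$ and $T_2=-s/c^3$. Then $Z=TN$ and $L=NTN$. It follows that $LZ'$ is $NTNT'N$ plus a symmetric matrix. Since $\{NYN\}=\det N\cdot\{Y\}$,
\[ \{LZ'\}=\det N\cdot N_{12}\,(T_1T_2'-T_2T_1')=\frac{s^2c^2}{w}\cdot\frac{-ab\,s^2c^2}{w}\cdot\frac{-4}{s^3c^3}=\frac{4ab\,sc}{w^2}. \]
This vanishes at $t=0$. At $t=1$ its integral over $[0,\pi/2]$ is $2ab/\big((1+a^2)(1+b^2)\big)$.

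Put $m_0=ab/(1+b^2)$ and $m_1=ab/(1+a^2)$. As $r\to0$,
\[ L=O(r),\qquad L_{11}=r+O(r^3),\qquad Z=\frac1r\begin{pmatrix}1&-m_0\\0&0\end{pmatrix}+O(r). \]
These expansions are uniform along the path and may be differentiated in $t$. Hence $\{L\dot Z\}\to-\dot m_0$. Exchanging the two angles shows that $\{L\dot Z\}\to\dot m_1$ as $r\to\pi/2$. With the orientation $dt\wedge dr$, we obtain
\[ \int d\gamma=2\left(\frac{2ab}{(1+a^2)(1+b^2)}-m_0-m_1\right)=-\frac{2ab(a^2+b^2)}{(1+a^2)(1+b^2)}. \]
The two angles contribute $4\pi^2$, so \eqref{eq:cylinder} equals $-\frac14\int d\gamma$.
\end{proof}

\begin{rem}
For $|a|=|b|$, the metric $g_{a,b}$ is a Berger metric, with parameter $\alpha_1^2=1+a^2$ in the notation of \cite{Red1}. The formula then gives $\pm(1-\alpha_1^{-2})^2$, in agreement with \cite[Section 6.2]{Red1}.
\end{rem}

\subsection{The string orientation of $tmf$}
By \cite[Section 6]{Red1}, the number $n(\cS)=\int_{S^3}H_{\cS,g_0}$ gives a bijection from the string classes on $S^3$ to $\Z$, and the right-invariant framing $\cR$ has $n(\cR)=1$. Moreover $\sigma[S^3,\cS]=n(\cS)\nu$, where $\nu=\sigma[S^3,\cR]$ generates $tmf^{-3}(pt)\cong\Z/24$.

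\begin{thm}\label{thm:S3}
For every string class $\cS$ on $S^3$, the metric $g=g_{-4n(\cS),1}$ has positive sectional curvature and satisfies $H_{\cS,g}=0$. Every element of $tmf^{-3}(pt)$ is therefore represented by such a pair $(\cS,g)$, and the answer to Question \ref{question} is no.
\end{thm}
\begin{proof}
Proposition \ref{prop:formula} gives $\int H_{\cS,g_{a,1}}=n(\cS)+a/4$. A coclosed 3-form on $S^3$ is a constant multiple of the volume form, so it vanishes when its integral does. The curvature is positive by Lemma \ref{lem:cheeger}.
\end{proof}

\begin{cor}
The answer to Question \ref{question} is also no for $S^3\times S^3$ and for $S^3\times S^3\times S^3$.
\end{cor}
\begin{proof}
Give each factor the class $\cR$ and the metric $g_{-4,1}$. The product metric $g$ has positive Ricci curvature. Let $P'$ be the product of the spin frame bundles of the factors, which maps to $P$. The product string class $\cS$ pulls back on $P'$ to the sum of the classes of the factors \cite[Proposition 2.9]{Red1}. The Chern--Weil and Chern--Simons forms of $\phalf$ are additive in the same way. Thus $CS_{\phalf}(\Theta)$ is closed, and by Theorem \ref{thm:S3} it represents $\cS$ after pullback to $P'$. By \eqref{eq:redden}, $H_{\cS,g}$ is harmonic and its pullback to $P'$ is exact. The fibers of $P'$ are 2-connected, so pullback is injective on $H^3$, and $H_{\cS,g}=0$. Finally, $\sigma$ is multiplicative, and $\nu^2$ and $\nu^3$ are nonzero in $\pi_*tmf$ \cite{Bau}.
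\end{proof}

All of these classes are torsion and have zero Witten genus. The examples therefore leave the H\"ohn--Stolz conjecture untouched.

\begin{thebibliography}{GIJP}

\bibitem[AM]{AM} A.~Alekseev and E.~Meinrenken. Equivariant cohomology and the Maurer--Cartan equation. \emph{Duke Math. J.}, 130:479--521, 2005. [arXiv:math/0406350].

\bibitem[Bau]{Bau} T.~Bauer. Computation of the homotopy of the spectrum tmf. \emph{Geom. Topol. Monogr.}, 13:11--40, 2008.

\bibitem[Bec]{Bec} C.~Becker. Cheeger--Chern--Simons theory and differential String classes. [arXiv:1404.0716].

\bibitem[Che]{Che} J.~Cheeger. Some examples of manifolds of nonnegative curvature. \emph{J. Differential Geom.}, 8:623--628, 1973.

\bibitem[CS1]{CS1} J.~Cheeger and J.~Simons. Differential characters and geometric invariants. In \emph{Geometry and topology}, Lecture Notes in Math. 1167, pages 50--80. Springer, 1985.

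\bibitem[CS2]{CS2} S.-S.~Chern and J.~Simons. Characteristic forms and geometric invariants. \emph{Ann. of Math. (2)}, 99:48--69, 1974.

\bibitem[Dai]{Dai} X.~Dai. Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence. \emph{J. Amer. Math. Soc.}, 4:265--321, 1991.

\bibitem[For]{For} R.~Forman. Spectral sequences and adiabatic limits. \emph{Comm. Math. Phys.}, 168:57--116, 1995.

\bibitem[GHV]{GHV} W.~Greub, S.~Halperin, and R.~Vanstone. \emph{Connections, curvature, and cohomology}, Vol.~III. Academic Press, 1976.

\bibitem[GIJP]{GIJP} G.~Guralnik, A.~Iorio, R.~Jackiw, and S.-Y.~Pi. Dimensionally reduced gravitational Chern--Simons term and its kink. \emph{Ann. Physics}, 308:222--236, 2003.

\bibitem[Hop]{Hop} M.~J.~Hopkins. Algebraic topology and modular forms. In \emph{Proceedings of the ICM (Beijing, 2002)}, Vol.~I, pages 291--317.

\bibitem[LM]{LM} J.~M.~Landsberg and L.~Manivel. A universal dimension formula for complex simple Lie algebras. \emph{Adv. Math.}, 201:379--407, 2006.

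\bibitem[McL]{McL} B.~McLellan. Gravitational Chern--Simons and the adiabatic limit. [arXiv:1004.2909].

\bibitem[MM]{MM} R.~Mazzeo and R.~Melrose. The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration. \emph{J. Differential Geom.}, 31:185--213, 1990.

\bibitem[NR]{NR} M.~S.~Narasimhan and S.~Ramanan. Existence of universal connections. \emph{Amer. J. Math.}, 83:563--572, 1961.

\bibitem[Red1]{Red1} C.~Redden. String structures and canonical 3-forms. \emph{Pacific J. Math.}, 249:447--484, 2011. Numbering refers to [arXiv:0912.2086].

\bibitem[Red2]{Red2} C.~Redden. Harmonic forms on principal bundles. \emph{Asian J. Math.}, 16:637--660, 2012. [arXiv:0810.4578].

\bibitem[Red3]{Red3} C.~Redden. Trivializations of differential cocycles. [arXiv:1201.2919].

\bibitem[Sto]{Sto} S.~Stolz. A conjecture concerning positive Ricci curvature and the Witten genus. \emph{Math. Ann.}, 304:785--800, 1996.

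\bibitem[Wal]{Wal} K.~Waldorf. String connections and Chern--Simons theory. [arXiv:0906.0117].

\end{thebibliography}

\end{document}
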